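\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\E}{\mathbf{E}}

\begin{document}

\title[Nonuniqueness in almost all degrees]{Nonuniqueness of sharp CR mappings
between spheres in almost all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A polynomial in two variables with nonnegative coefficients, equal to $1$ on the
line $x+y=1$, is called sharp if it has the fewest terms possible for its degree.
We prove that uniqueness of sharp polynomials fails in almost all degrees $d$, and
that their number tends to infinity along a set of degrees of density one.
The proof uses close divisors of $d-2$ and $d+1$. We also show that this number is
not bounded by any power of $d$, even for odd $d$, which answers questions of Lebl
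and Lichtblau.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns monomial CR mappings from the sphere in ${\bf C}^2$ whose
target dimension is as small as their degree allows. We ask how many such mappings
there are, and we relate the question to the distribution of divisors of integers.

The problem can be stated in terms of real polynomials. Let $\HH(2,d)$ be the set
of polynomials $p(x,y)$ of degree $d$ that have nonnegative coefficients and equal
$1$ on the line $x+y=1$. By \cite{DKR}, such a polynomial has at least $(d+3)/2$
terms. It is {\it sharp} if it has exactly $\lceil (d+3)/2\rceil$ terms. Sharp
polynomials exist in every degree. Call $p(x,y)$ and $p(y,x)$ {\it equivalent}, and
let $S(d)$ be the number of equivalence classes of sharp polynomials of degree $d$.
{\it Uniqueness fails} in degree $d$ when $S(d)>1$.

D'Angelo and Lebl \cite{DL} proved that uniqueness fails for all even $d$, for
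$d\ge7$ congruent to $3$ mod $4$ or to $1$ mod $6$, and along a sparse sequence
given by a Pell equation. These results cover two thirds of the odd integers. Lebl
and Lichtblau \cite{LL} and Lebl \cite{L} found many further degrees by computer.
It is asked in \cite{LL} whether $S(d)$, or even $S(d)/d$, is bounded for odd $d$.

Our main result is Theorem 2 in Section 4. It provides a constant $c>0$ such that
$$ S(d)\ge \exp\left(c(\log\log X)^2\right) $$
for all but $O(X/(\log X)^c)$ of the integers $d\le X$. Thus {\it the degrees in
which uniqueness holds have density zero}. The algebraic input is Theorem 1 in
Section 3, which produces sharp polynomials from a divisibility condition and
contains both congruences of \cite{DL} as special cases.

In Theorem 3 from Section 5 we show that $S(d)\ge\exp(c(\log d/\log\log d)^2)$ for
infinitely many odd $d$ and for all large even $d$. Corollary 2 states the
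consequences for CR mappings.

We do not determine the exact set of degrees in which uniqueness holds. Lebl and
Lichtblau conjecture that it is infinite, and we neither prove nor disprove this
conjecture. If it is true, then ``almost all'' cannot be replaced by ``all
sufficiently large''. At the end of Section 5 we show that our construction misses
infinitely many degrees.

\section{CR Mappings Between Spheres}

To $p=\sum c_{ij}x^iy^j\in\HH(2,d)$ with $N$ terms one associates the mapping
$\Phi_p:{\bf C}^2\to{\bf C}^N$ with components $\sqrt{c_{ij}}\,z_1^iz_2^j$.
It satisfies $\|\Phi_p(z)\|^2=p(|z_1|^2,|z_2|^2)$, and therefore sends $S^3$ to
$S^{2N-1}$. Two mappings are {\it spherically equivalent} if they differ by
automorphisms of the source and target balls. See \cite{DGL} for a survey, and
\cite{ANO} for the appearance of the same polynomials in algebraic statistics.

We list the earlier results that we use or compare with.

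\smallskip
1) \cite{DKR}. If $p\in\HH(2,d)$ has $N$ terms, then $d\le 2N-3$.

2) \cite{LL}. $S(d)$ is finite. If $d$ is odd and $p$ is sharp, then the part of
$p$ of degree $d$ is $x^d+y^d$.

3) \cite{D1}. Spherically equivalent proper polynomial mappings between balls that
preserve the origin are unitarily equivalent.

4) \cite{LL}, \cite{L}. Among the odd $d\le21$, uniqueness holds exactly for
$d=1,3,5,9,17,21$. The degrees up to $1250$ in which a computer search produced no
second sharp polynomial are listed in \cite{L}.

\smallskip
We next recall the group invariant examples of \cite{D2}. For $k\ge1$ let $L_k$ be
the sum of the $k$-th powers of the roots of $T^2-xT-y$. Then
$$ L_k(x,y)=\sum_{0\le j\le k/2}K(k,j)\,x^{k-2j}y^j,\qquad
K(k,j)=\frac{k\,(k-j-1)!}{j!\,(k-2j)!}, $$
and hence
\begin{equation}\label{ratio}
\frac{K(k,j+1)}{K(k,j)}=\frac{(k-2j)(k-2j-1)}{(j+1)(k-j-1)}.
\end{equation}
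On the line $x+y=1$ the roots are $1$ and $-y$, so $L_k=1+(-y)^k$ there.
Consequently $f_d=L_d+y^d$ is sharp for odd $d$, and $1+y^m-L_m$ vanishes on the
line for even $m$.

\section{A Divisibility Condition}

In this section $d$ is odd. We modify $f_d$ by a multiple of $1+y^m-L_m$. This
procedure comes from \cite{DL} and \cite{LL}, and Lemma 1 records it. The new point
is Lemma 2, which identifies two families where one can decide exactly when the
procedure succeeds.

Let $m,A,B$ be positive integers with $m$ even and $A+2B+m=d$. Put
$$ \rho(s)=\frac{K(d,s)}{K(m,s-B)}\quad (B\le s\le B+m/2),\qquad
g=(\min\rho)\,x^Ay^B(1+y^m-L_m). $$

\begin{lem}
If $\rho$ attains its minimum at exactly two points, then $f_d+g$ is sharp. Two
monomials of $f_d$ disappear, and the monomials $x^Ay^B$ and $x^Ay^{B+m}$ appear.
\end{lem}

\begin{proof}
The polynomial $f_d+g$ equals $1$ on the line. The monomials of $x^Ay^BL_m$ are
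the $x^{d-2s}y^s$ with $B\le s\le B+m/2$, and all of them occur in $f_d$. Their
coefficients in $f_d+g$ are $K(m,s-B)(\rho(s)-\min\rho)$. These numbers are
nonnegative, and exactly two vanish. Every monomial $x^iy^j$ of $f_d$ with $i>0$
has $i+2j=d$, while $x^Ay^B$ and $x^Ay^{B+m}$ have $i+2j=d\mp m$. These two
monomials are therefore new. They have degree less than $d$, and $x^d+y^d$ is
unchanged.
\end{proof}

We consider the two cases in which one of the new monomials is $x^Ay^A$. Each has
an associated parameter $t$:
\begin{align*}
\text{Type I:}&\qquad A=\frac{d+m}3,\quad B=\frac{d-2m}3,\quad t=-m;\\
\text{Type II:}&\qquad A=B=\frac{d-m}3,\quad t=m.
\end{align*}

\begin{lem}
Suppose that $A,B$ are positive integers of Type I or Type II, and that
$B\le s<B+m/2$. Put $e=d-3s$. Then $\rho(s+1)-\rho(s)$ has the same sign as
$(1-e)\Lambda$, where
$$ \Lambda=(e-1)(d+t-1)+dt+2. $$
\end{lem}

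\begin{proof}
Define
$$ F(u)=(u+2e)(u+2e-3),\qquad G(u)=(u-e+3)(2u+e-3). $$
Put $j=s-B$. Then $e=2m-3j$ in Type I and $e=m-3j$ in Type II. In both cases
$$ F(t)=9(m-2j)(m-2j-1),\qquad G(t)=9(j+1)(m-j-1), $$
and the same formulas hold with $(t,m,j)$ replaced by $(d,d,s)$. All four numbers
are positive. By \eqref{ratio},
$$ \frac{\rho(s+1)}{\rho(s)}=\frac{F(d)G(t)}{G(d)F(t)}. $$
With $\tau_u=u+e-1$ we have
$$ F(u)=\tau_u^2+(2e-1)\tau_u+(e+1)(e-2),\qquad G(u)=2F(u)-9(e-1)\tau_u. $$
It follows that
\begin{align*}
F(d)G(t)-G(d)F(t)&=9(1-e)\bigl(F(d)\tau_t-F(t)\tau_d\bigr)\\
&=9(1-e)(d-t)\bigl(\tau_d\tau_t-(e+1)(e-2)\bigr).
\end{align*}
The last factor equals $\Lambda$, and $d-t>0$.
\end{proof}

We call an even integer $m$ {\it admissible} for $d$ if
\begin{equation}\label{adm}
2\le m\le\frac{d-3}2,\qquad 3\mid d+m,\qquad
(d-m-1)\ \Big|\ (d+1)\,\frac{d-2m}3 .
\end{equation}
A {\it chain} is a set $\{m_1<\dots<m_k\}$ of admissible integers, possibly empty,
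with $m_{i+1}>4m_i$ for each $i$.

\begin{thm}
Let $d$ be odd.

1) $S(d)$ is at least the number of chains. In particular, uniqueness fails if
there is an admissible integer.

2) If $d=6k+1$, then $S(d)\ge k+1$.
\end{thm}

\begin{proof}
Let $m$ be admissible, take $A,B$ of Type I, and write $g_m$ for $g$. Put
$$ n=d-m-1=3B+m-1,\qquad s_0=\frac{(d+1)B}{n}-1. $$
By \eqref{adm}, $s_0$ is an integer. Furthermore $s_0+1-B=B(m+2)/n$ is positive and
less than $(m+2)/3<m/2+1$. Hence $B\le s_0<B+m/2$. In Lemma 2 we have
$e\ge m/2+3>1$. Substituting $m=d-1-n$ and $3B=2n-(d-2)$ gives
$$ \Lambda=(2d-1)n-(d+1)(d-2)-3sn=3n(s_0-s). $$
Thus $\rho(s+1)-\rho(s)$ has the sign of $s-s_0$, and the minimum of $\rho$ is
attained exactly at $s_0$ and $s_0+1$. By Lemma 1, $f_d+g_m$ is sharp.

Adding $g_m$ changes the coefficient of $x^{d-2s}y^s$ only when
$m/2\le d-3s\le2m$. For the members of a chain these ranges are disjoint. The new
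monomials are distinct as well, because $A$ determines $m$. Therefore
$f_d+\sum g_{m_i}$ is sharp for every chain.

The set of $A\ne d/3$ such that $x^Ay^A$ occurs in a polynomial is unchanged when
$x$ and $y$ are interchanged. For $f_d+\sum g_{m_i}$ this set consists of the
numbers $(d+m_i)/3$. Different chains thus give inequivalent polynomials, which
proves 1).

For 2), let $m$ be one of $4,10,\dots,6k-2$, and take $A,B$ of Type II. Now
$e-1>-m/2$ and $0<d+m-1<2d$, so $\Lambda>0$. Hence $\rho(s+1)-\rho(s)$ has the sign
of $1-e=3(s-2k)$. Since $2k-B=(m-1)/3$ lies in $[0,m/2)$, the minimum is attained
exactly at $2k$ and $2k+1$. Lemma 1 gives $k$ sharp polynomials. They are
distinguished from each other and from $f_d$ by the monomial $x^Ay^A$.
\end{proof}

\noindent
{\bf Remark}. When $d\ge7$ is congruent to $3$ mod $4$, the integer $m=(d-3)/2$ is
admissible. This case, and the case $m=4$ of 2), are the two congruence
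constructions of \cite{DL}. As a further example, $m=6k+4$ is admissible for
$d=18k+11$. In degree $29$ we obtain the sharp polynomial
$$ f_{29}+\frac{7337}{5}\,x^{13}y^3\,(1+y^{10}-L_{10}). $$

\medskip
We now express admissibility in terms of divisors. Let $\Delta(d)$ be the set of
numbers $\log(b/a)$ in $(0,1/2]$, where $a,b$ are positive integers satisfying
\begin{equation}\label{ab}
a\mid d-2,\qquad b\mid d+1,\qquad \gcd(ab,6)=1,\qquad 3\mid(a+b)(d+1).
\end{equation}
Call a set of positive numbers {\it sparse} if any two of its elements differ by a
factor of at least $6$.

\begin{cor}
For odd $d$, the number $S(d)$ is at least the number of sparse subsets of
$\Delta(d)$, including the empty set.
\end{cor}

\begin{proof}
Given $\delta=\log(b/a)\in\Delta(d)$, put $n=(d+1)a/b$ and $m=d-1-n$. Both are even
integers. Since $(d+1)/b$ and $b-a$ are even and positive, $m+2\ge4$. Since $b<2a$,
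we have $m<(d-3)/2$. The last condition in \eqref{ab} shows that $3$ divides
$b(n+d+1)$. Thus $n\equiv-(d+1)$ mod $3$, and $d+m=2d-1-n\equiv0$ mod $3$. The
integer $B=(d-2m)/3$ satisfies $3B=2n-(d-2)$, so $a$ divides $B$. Hence
$(d+1)B/n=bB/a$ is an integer, and $m$ is admissible.

We have $m+2=(d+1)(1-e^{-\delta})$, so different $\delta$ give different $m$.
Moreover $3\delta/4\le1-e^{-\delta}\le\delta$ on $(0,1/2]$. If $\delta'\ge6\delta$,
then $m'+2>4(m+2)$. Sparse sets therefore give chains, and Theorem 1 applies.
\end{proof}

\section{Close Divisors of $d-2$ and $d+1$}

We must show that $\Delta(d)$ is large for almost all $d$. The analogous problem
for two divisors of a single integer was solved by Maier and Tenenbaum \cite{MT}.
We borrow their plan: a second moment bound shows that many ratios can be formed
from the small prime factors, and two further primes then move one of these ratios
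into the target interval. See also \cite{EFG} for a related problem about
independent random sets. We combine this plan with a standard drift argument for
random processes, in order to save a power of $\log X$.

We first work in a probabilistic model. For primes $p\ge5$ let $\varepsilon_p$ be
independent random variables, equal to each of $1$ and $-1$ with probability $1/p$,
and equal to $0$ otherwise. The values $1$ and $-1$ model the events $p\mid d+1$
and $p\mid d-2$. Call $p$ {\it active} if $\varepsilon_p\ne0$. For a finite set $D$
of active primes put
$$ \sigma(D)=\sum_{p\in D}\varepsilon_p\log p. $$
We say that $D$ {\it hits} an interval $I$ if $\sigma(D)\in I$ and
$\prod_{p\in D}p\equiv2$ mod $3$.

The prime number theorem for progressions \cite[Chapter 11]{MV} gives, for $r=1,2$,
$$ \sum_{p\le x,\ p\equiv r\,(3)}\frac1p
=\frac12\log\log x+\beta_r+O\left((\log x)^{-3}\right). $$
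Consequently, as $T_0\to\infty$, uniformly for $u\ge T_0$ and $h\ge1/T_0$,
\begin{equation}\label{pnt}
\sum_{u<\log p\le u+h,\ p\equiv r\,(3)}\frac1p
=\left(\frac12+o(1)\right)\log\left(1+\frac hu\right).
\end{equation}
Adding or removing a bounded number of primes with $\log p\ge u$ does not affect
\eqref{pnt}. All implied constants below are absolute.

\begin{lem}
There is a constant $\kappa\in(0,1)$ with the following property. Let $T_0$ be
sufficiently large, let $I\subset[0,1]$ be a half-open interval of length
$\eta=1/T_0$, and let $J$ be a positive integer. The probability that no set of
active primes with $\log p\le e^{4J}T_0$ hits $I$ is $O(T_0e^{-\kappa J})$.
\end{lem}

\begin{proof}
Put $T_i=e^{i/10}T_0$. For $i\ge0$, {\it block} $i$ consists of the primes with
$T_i<\log p\le T_{i+1}$. Let $p_i$ be the least active prime in block $i$, if there
is one. Let $R_i$ be the set of the $p_k$ with $k<i$, and let $\FF_i$ be the
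$\sigma$-algebra generated by the $\varepsilon_p$ in the blocks before block $i$.
Define
$$ \Gamma_i(v)=4^{-|R_i|}\,\#\{(D,D'):D,D'\subset R_i,\
|\sigma(D)-\sigma(D')-v|\le\eta\} $$
and
$$ Z_i=\bigl(T_i\,\Gamma_i(0)/\eta\bigr)^{1/2}. $$
The function $\Gamma_i$ is even, $Z_i>0$, and $Z_0=T_0$.

\smallskip
{\it Step 1. Large values of $Z_i$ tend to decrease.} If block $i$ has no active
prime, then $\Gamma_{i+1}=\Gamma_i$. Otherwise
$$ \Gamma_{i+1}(0)=\tfrac12\Gamma_i(0)+\tfrac12\Gamma_i(\log p_i). $$
By \eqref{pnt}, the second case has probability $1-e^{-1/5}+o(1)>0.18$. We have
$\Pr(p_i=p)\le2/p$. Applying \eqref{pnt} to each pair $(D,D')$ also gives
$$ \sum_{p\text{ in block }i}\frac{\Gamma_i(\log p)}p\ll\frac\eta{T_i}. $$
Block $i$ is independent of $\FF_i$. Using $\sqrt{u+v}\le\sqrt u+\sqrt v$, and then
the Cauchy--Schwarz inequality on the second term, we obtain
$$ \E(Z_{i+1}\mid\FF_i)\le e^{1/20}\bigl(1-0.18(1-2^{-1/2})\bigr)Z_i+O(1). $$
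Since $0.18(1-2^{-1/2})>0.052>1/20$, the coefficient of $Z_i$ is less than $1$.
Iterating forty times gives absolute constants $\gamma\in(0,1)$ and $C_1>0$ with
\begin{equation}\label{drift}
\E(Z_{i+40}\mid\FF_i)\le\gamma Z_i+C_1.
\end{equation}

{\it Step 2. A hit is likely when $Z_i$ is small.} We claim that, conditionally on
$\FF_i$, some set of active primes from blocks $0,\dots,i+39$ hits $I$ with
probability at least $c_1/Z_i^2$, where $c_1>0$ is absolute.

Write $T=T_i$. For $D\subset R_i$ we have $|\sigma(D)|\le T/(1-e^{-1/10})<11T$.
Partition the real line into the intervals $[k\eta,(k+1)\eta)$. By the
Cauchy--Schwarz inequality, the numbers $\sigma(D)$ occupy at least
$1/\Gamma_i(0)$ of them. Keeping only one parity of $k$, we find subsets
$D_1,\dots,D_M$ of $R_i$, with $M\ge1/(2\Gamma_i(0))$, whose values under $\sigma$
differ pairwise by more than $\eta$.

Call a pair $(p,q)$ of distinct primes {\it good} if $15T<\log p\le16T$ and, for
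some $k$,
$$ \log q\in I+\log p-\sigma(D_k),\qquad pq\prod_{\ell\in D_k}\ell\equiv2\pmod3. $$
For fixed $p$ these $M$ intervals are disjoint, and they lie in $[4T,28T]$. As
$28<e^4$, both primes belong to blocks $i,\dots,i+39$. By \eqref{pnt},
$$ \sum_{(p,q)\text{ good}}\frac1{pq}\gg\frac{M\eta}T\ge\frac1{2Z_i^2}. $$
For a good pair consider the event that $\varepsilon_p=-1$, that $\varepsilon_q=1$,
and that no other prime in these forty blocks is active. Its probability is
$\gg1/(pq)$, again by \eqref{pnt}. These events are disjoint, and on each of them
some $D_k\cup\{p,q\}$ hits $I$. The claim follows.

\smallskip
{\it Step 3. Iteration.} Let $\Omega_j$ be the event that no set of active primes
from the first $40j$ blocks hits $I$. Put
$$ Z_*=\frac{2(C_1+1)}{1-\gamma},\qquad C_2=\frac{(C_1+1)Z_*^2}{c_1},\qquad
W_j={\bf 1}_{\Omega_j}\,(Z_{40j}+C_2). $$
Write $Z=Z_{40j}$. On $\Omega_j$, Step 2 and \eqref{drift} give
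$$ W_j-\E(W_{j+1}\mid\FF_{40j})\ge(1-\gamma)Z-C_1+\frac{c_1C_2}{Z^2}
\ge\frac{1-\gamma}2Z+1. $$
For the last inequality, note that $(1-\gamma)Z/2\ge C_1+1$ when $Z\ge Z_*$, and
that $c_1C_2/Z^2\ge C_1+1$ when $Z\le Z_*$. The right side is at least
$\kappa W_j$, where $\kappa=\min((1-\gamma)/2,1/C_2)$. Off $\Omega_j$ both $W_j$
and $W_{j+1}$ vanish. Hence $\E W_{j+1}\le(1-\kappa)\E W_j$, and
$$ C_2\Pr(\Omega_J)\le\E W_J\le(1-\kappa)^J(T_0+C_2). \qedhere $$
\end{proof}

To pass from the model to the integers we use a form of the classical Kubilius
model. We include the short proof. For odd $d$ and a prime $p\ge5$, let
$\varepsilon_p(d)$ be $1$ if $p\mid d+1$, be $-1$ if $p\mid d-2$, and be $0$
otherwise.

\begin{lem}
Put $Y=\exp(\sqrt{\log X})$, and choose $d$ uniformly among the odd positive
integers up to $X$. The total variation distance between the distributions of
$(\varepsilon_p(d))_{5\le p\le Y}$ and $(\varepsilon_p)_{5\le p\le Y}$ is
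$O(1/\log X)$.
\end{lem}

\begin{proof}
A {\it pattern} is a set of pairs $(p,\pm1)$ with distinct primes $5\le p\le Y$.
Encode either vector by the pattern $\omega$ of its nonzero entries. For a pattern
$V$ let $w(V)$ be the product of $1/p$ over its primes. Then $\Pr(\omega\supset V)$
equals $w(V)$ in the model. By the Chinese remainder theorem it equals
$w(V)+O(1/X)$ for the integers.

Put $\lambda=\log\log X$ and $k=\lceil30\lambda\rceil$. For $|U|\le k$ the
Bonferroni inequalities give, in either setting,
$$ \Bigl|\Pr(\omega=U)-\sum_{V\supset U,\ |V|\le k}(-1)^{|V|-|U|}
\Pr(\omega\supset V)\Bigr|\le\sum_{V\supset U,\ |V|=k+1}\Pr(\omega\supset V). $$
Also $\Pr(|\omega|>k)\le\sum_{|V|=k+1}\Pr(\omega\supset V)$. Summing over $U$, and
using $\sum_{p\le Y}2/p\le2\lambda$ for large $X$, we find that the distance is
$$ \ll 2^{k+1}\frac{(2\lambda)^{k+1}}{(k+1)!}+\frac{(4Y)^{k+1}}X
\le\left(\frac{4e}{30}\right)^{30\lambda}+X^{-1+o(1)}\ll\frac1{\log X}.
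\qedhere $$
\end{proof}

We can now prove the main result.

\begin{thm}
There is a constant $c>0$ such that all but $O(X/(\log X)^c)$ of the positive
integers $d\le X$ satisfy
$$ S(d)\ge\exp\left(c(\log\log X)^2\right). $$
In particular, uniqueness fails for almost all $d$.
\end{thm}

\begin{proof}
We treat odd $d$ here. For even $d$ the conclusion follows from Theorem 3, whose
proof does not use this section. We may assume that $X$ is large. Put
$$ c_0=\kappa/30,\qquad T_0=(\log X)^{c_0},\qquad\eta=1/T_0,\qquad
J=\left\lfloor\tfrac1{10}\log\log X\right\rfloor. $$
Then $e^{4J}T_0\le\log Y$. Consider the intervals $I_k=[k\eta,(k+1)\eta)$ with
$k\ge1$ and $(k+1)\eta\le1/2$. There are fewer than $T_0$ of them. By Lemma 3, the
probability that some $I_k$ is hit by no set of active primes up to $Y$ is
$$ O(T_0^2e^{-\kappa J})=O\left((\log X)^{-c_0}\right). $$
By Lemma 4 the same bound holds for the variables $\varepsilon_p(d)$.

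Suppose that $D$ hits $I_k$. Let $a$ and $b$ be the products of the primes in $D$
with $\varepsilon_p(d)=-1$ and $\varepsilon_p(d)=1$ respectively. Since
$ab\equiv2$ mod $3$, we have $3\mid a+b$. Thus \eqref{ab} holds, and
$\log(b/a)\in I_k$. We conclude that $\Delta(d)$ meets every $I_k$, for all but
$O(X/(\log X)^{c_0})$ odd $d\le X$.

Fix such a $d$, and let $j_0$ be the largest integer with $2\cdot12^{j_0}\eta\le1/2$.
Then $j_0\gg\log\log X$. For $0\le j\le j_0$, the interval
$[12^j\eta,2\cdot12^j\eta)$ contains at least $12^j$ elements of $\Delta(d)$.
Choosing one element for each $j$ gives a sparse set. By Corollary 1,
$S(d)\ge12^{j_0(j_0+1)/2}$, and the result follows for a small enough $c$.
\end{proof}

\section{Degrees with Many Sharp Polynomials}

We obtain larger values of $S(d)$ by choosing $d$ so that $(d-2)(d+1)$ has very
many divisors. We need an elementary fact about finite sets on a line.

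\begin{lem}
Let $U$ be a set of $100^h$ real numbers, where $h\ge2$ is an integer. There are a
point $\theta\in U$ and a side of $\theta$ such that the set of distances from
$\theta$ to the points of $U$ on that side has at least $10^{h^2/4}$ sparse
subsets.
\end{lem}

\begin{proof}
Put $U_0=U$. For $0\le i\le h-2$, let $U_{i+1}$ be a subset of $U_i$ with
$|U_i|/100$ elements whose diameter $\ell_i$ is least possible. Note that
$\ell_i>0$. The points within distance $6\ell_i$ of the convex hull of $U_{i+1}$
can be covered by $14$ intervals shorter than $\ell_i$. Each of these contains
fewer than $|U_i|/100$ points of $U_i$. Hence there is a set $V_i\subset U_i$,
lying on one side of this hull and at distance at least $6\ell_i$ from it, with
$|V_i|\ge|U_i|/3\ge10^{h-i}$.

Choose $\theta\in U_{h-1}$. The points of $V_i$ are at distance at least $6\ell_i$
from $\theta$. For $i'>i$ the points of $V_{i'}$ lie in $U_{i+1}$, so they are at
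distance at most $\ell_i$ from $\theta$. Now $\prod|V_i|\ge10^{h^2/2}$. On one of
the two sides of $\theta$, the product of the $|V_i|$ on that side is therefore at
least $10^{h^2/4}$. Each choice of one point from each of these $V_i$ gives a
different sparse set of distances.
\end{proof}

\begin{thm}
There is a constant $c>0$ such that, for every large $X$, some odd $d\le X$
satisfies
$$ S(d)\ge\exp\left(c\left(\frac{\log X}{\log\log X}\right)^2\right). $$
The same inequality, with $X=d$, holds for every large even $d$.
\end{thm}

\begin{proof}
Let $Q$ be the product of the first $k$ primes exceeding $3$, with $k$ maximal
subject to $6Q\le X$. Then $\log Q\sim k\log k$ and $k\sim\log X/\log\log X$. Some
interval of length $1/2$ contains at least $2^k/(2\log Q+1)$ of the numbers
$\log u$ with $u\mid Q$. We apply Lemma 5 to $100^h$ of them, where $h\gg k$.
Replacing every $u$ by $Q/u$ if necessary, we may assume that the side given by the
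lemma is the left side. We obtain a divisor $v$ of $Q$ such that
$$ \{\log(v/u):u\mid Q\}\cap(0,1/2] $$
has at least $10^{h^2/4}$ sparse subsets.

Choose $0<d<6Q$ with $d\equiv-1$ mod $6v$ and $d\equiv2$ mod $Q/v$. Then $d$ is odd
and $3\mid d+1$. For $u\mid Q$ write $v/u=b/a$ in lowest terms. Since $Q$ is
squarefree, $a$ divides $Q/v$ and $b$ divides $v$. Thus \eqref{ab} holds, and the
displayed set lies in $\Delta(d)$. Corollary 1 gives the first assertion.

For even $d$ we use the composition from \cite{DL} and \cite{LL}. Take an odd
$d'<d$ given by the first assertion with $X=d$. If $p$ is sharp of degree $d'$,
then it contains the term $y^{d'}$ by 2) of Section 2. The polynomial
$$ p-y^{d'}+y^{d'}f_{d-d'} $$
lies in $\HH(2,d)$ and has $(d+4)/2$ terms, so it is sharp. It determines $p$.
Hence $S(d)\ge S(d')/2$, and we finish by decreasing $c$.
\end{proof}

In \cite{LL}, $a_N$ and $b_N$ denote the numbers of sharp polynomials of degrees
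$2N-3$ and $2N-4$. It is asked there whether $a_N$, $a_N/N$ and $b_N/N$ are bounded.
By Theorem 3, neither $a_N$ nor $b_N$ is bounded by any power of $N$.

We now translate our results back to CR mappings.

\begin{cor}
Let $\nu(N)$ be the number of spherical equivalence classes of monomial mappings
of degree $2N-3$ from $S^3$ to $S^{2N-1}$. There is a constant $c>0$ such that:

1) $\nu(N)\ge\exp(c(\log\log X)^2)$ for all but $O(X/(\log X)^c)$ integers $N\le X$.

2) $\nu(N)\ge\exp(c(\log N/\log\log N)^2)$ for infinitely many $N$.
\end{cor}

\begin{proof}
By Theorems 2 and 3 it suffices to show that $\nu(N)\ge S(d)$ for $d=2N-3\ge3$.
Let $p$ and $q$ be sharp of degree $d$, and suppose that $\Phi_p$ and $\Phi_q$ are
spherically equivalent. Since $p(1,0)=1$ and $p$ contains the term $x^d$, there is
no constant term in $p$, and likewise in $q$. By 3) of Section 2,
$\|\Phi_q(z)\|^2=\|\Phi_p(Lz)\|^2$ for some unitary $L$. Comparing terms of top
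degree, and using 2) of Section 2, shows that $L$ preserves
$|z_1|^{2d}+|z_2|^{2d}$. On the sphere this function attains its maximum exactly on
the coordinate axes. Thus $L$ permutes the axes, and $p$ is equivalent to $q$.
\end{proof}

We close with the degrees that our construction misses. Suppose that $d-2$ is a
prime congruent to $7$ mod $12$. Part 2) of Theorem 1 does not apply, as $3\mid d$.
If $m$ were admissible, then $n=d-m-1$ would be an even divisor of $(d+1)(d-2)$
with $(d+1)/2\le n<d-2$. It would divide $d+1$, and hence equal $(d+1)/2$, which is
odd. Theorem 1 therefore gives no second sharp polynomial for $\gg X/\log X$
degrees up to $X$. Apart from the value of $c$, the bound on the exceptional set in
Theorem 2 is the best that Theorem 1 can give.

This observation does not prove uniqueness in those degrees, because the conditions
in Theorem 1 are not necessary for nonuniqueness. For example, they do not hold for
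$d=57$, where uniqueness fails by \cite{LL}. Whether uniqueness holds for
infinitely many $d$ remains open.

\end{document}
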